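\documentclass[twocolumn,nofootinbib,showkeys]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eV}{\,{\rm eV}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\rde}{\rho_{\rm DE}}
\newcommand{\Vv}{V_{\rm vac}}
\newcommand{\mph}{m_{\rm phys}}

\begin{document}

\title{Technically Natural Thermal Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dark energy, finite temperature effects, axions, naturalness}

\begin{abstract}
In Thermal Dark Energy a bath of hidden radiation holds a scalar away from its vacuum, and the stored energy accelerates the Universe. The models proposed so far are either fine tuned or rely on a nearly exact hidden supersymmetry. We construct models that need neither, in which the scalar is an axion. It couples to $N$ copies of a light fermion that are related by a $Z_N$ symmetry, and only one copy is hot. The symmetry protects the zero temperature potential at every order in perturbation theory, while the bath adds a short-period ripple that pins the field at a generic point of a steep potential. Four copies are enough for the zero temperature potential to be convex, with a single Minkowski vacuum. We give examples with sub-Planckian field values, slopes $\Mp|V'|/V$ up to $7\times10^5$, $|1+w|<10^{-11}$ and $\Delta N_{\rm eff}=0.025$, in which the pinned state is long lived and is reached from generic initial field values. The price is a field range much longer than the axion period and, for the simplest thermal history, a zero temperature mass below about $10^{-24}\eV$.
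\end{abstract}

\maketitle

\section{Introduction}

The energy that drives the present accelerated expansion has density $\rde\simeq(2.3\,{\rm meV})^4$ \cite{Planck}, and its origin is unknown. A positive cosmological constant is the simplest description, but controlled de Sitter (dS) vacua have been hard to find in string theory. This has led to the conjecture \cite{dS} that a positive scalar potential always obeys
\be\label{swamp}
\Mp\frac{|V'|}{V}\gtrsim1\qquad\text{or}\qquad \Mp^2\frac{V''}{V}\lesssim-1~,
\ee
which would exclude dS minima and disfavour slow roll quintessence.

Hardy and Parameswaran showed that such a potential can still give $w=-1$ today, if a hidden thermal bath traps the scalar away from its vacuum \cite{HP}. Their scenario, Thermal Dark Energy, is a late time relative of Thermal Inflation \cite{LS}. It has precursors in \cite{CHN,KL} and was extended to runaway potentials in \cite{GHP}. Its main weakness is that the particles which trap the scalar also run in loops and spoil its potential. The non-supersymmetric models of \cite{HP} are tuned, by one part in $10^{66}$ if the mass is sensitive to the Planck scale. The remedy offered there is a hidden supersymmetry with soft masses below a $\mu$eV, sequestered at least seven orders of magnitude beneath the gravitino mass. Ref.~\cite{HP} also remarks that an axion would avoid these problems, but reports that a thermal trap for an axion seems hard to build.

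In this paper we build such a trap. The axion potential $V_0$ varies over a long distance in field space, whereas the masses of the bath particles are periodic with a short period. A $Z_N$ symmetry cancels almost all of the periodic term in the vacuum energy. The thermal state does not share this symmetry, so the periodic term in the free energy survives. This ripple is about ten orders of magnitude or more below $\rde$ in our examples, but it is steep enough to stop the field.

To our knowledge this is the first radiatively stable model of Thermal Dark Energy without supersymmetry. It also dispenses with a special trapping point in field space, and its symmetries forbid the portal couplings that lead to fifth forces. It does not extend the mass range of \cite{HP}, and as in that work we assume that the energy of the true vacuum is zero or small and negative.

Several ingredients are borrowed. Protecting a pseudo-Goldstone boson with $N$ fermions goes back to Hill and Ross \cite{HR}, was applied to late phase transitions in \cite{FHW}, and was developed by Hook \cite{Hook}. The closest construction is that of Brzeminski, Chacko, Dev and Hook \cite{BCDH}, who showed for ultralight dark matter that heating one copy gives an unsuppressed thermal potential (see also \cite{DGQR}). There the zero temperature potential is the one induced by the fermions, and the energy held by the trap is less than that of the bath, so it cannot drive acceleration. Stopping a field with ripples on a slope is familiar from \cite{Abbott,GKR}, where the ripples persist in the vacuum.

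There are also natural theories of axion dark energy in a medium that work differently. In \cite{KLT} the axion is influenced by the dark matter density, and recent models make this idea natural using $Z_N$ symmetries \cite{DG,DLYY} or monopoles \cite{BRWX}. In the $Z_N$ models dark matter holds the axion at early times and releases it as it dilutes. In \cite{BGKMR} a hot gauge sector slows a rolling axion by friction. In our case the field is at rest today, and is held by a medium with less than a millionth of its energy density.

Section~\ref{sec:mech} presents the model and derives its vacuum and thermal potentials. Section~\ref{sec:param} finds the viable parameters and follows the cosmological history. Section~\ref{sec:signals} treats signals and model building, and Section~\ref{sec:disc} summarises what has and has not been achieved.

\section{Dark energy from a thermally pinned axion}\label{sec:mech}

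It helps to see first why the existing traps are tuned. At one loop a bath at temperature $T$ adds $V_T=-p(\phi,T)$ to the zero temperature effective potential $\Vv$. Its pressure lies between zero and the massless value $p_{\max}$. If $\phi_*$ is a minimum of the total potential and $\phi_b$ is the top of the adjacent barrier, then
\be\label{depth}
\Vv(\phi_*)-\Vv(\phi_b)<p_{\max}\lesssim2\times10^{-6}\rde~,
\ee
where the last step uses $\Delta N_{\rm eff}\lesssim0.3$. Any thermal trap therefore spans only a small part of the potential.

With a Yukawa coupling $y\phi\bar\psi\psi$, the fermion mass keeps growing beyond the trap, and so does its vacuum energy. Take the potential $\lambda\phi^4-\frac12m_\phi^2\phi^2$ of \cite{HP}, which stores $\rde=m_\phi^4/16\lambda$. Trapping needs $m_\phi^2<y^2T^2/6$, so $\lambda<y^4T^4/(576\rde)$. The fermion loop changes $\lambda$ by $y^4/8\pi^2$ for each e-fold of running, and hence
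\be\label{tuning}
\frac{|\delta\lambda|}{\lambda}>\frac{72}{\pi^2}\frac{\rde}{T^4}\simeq3\times10^7\left(\frac{5\times10^{-5}\eV}{T}\right)^4 .
\ee
Reducing $y$ does not help.\footnote{A scalar bath with coupling $\frac12g\phi^2\chi^2$, as in \cite{GHP}, gives a thermal mass squared $gT^2/12$ and a running $g^2/32\pi^2$. This leads to the same bound.} We instead need masses that remain bounded, together with a symmetry that cancels their effect on the vacuum.

Consider a real scalar coupled to $N\geq3$ copies of QED with a common small coupling $\alpha$,
\begin{align}\label{L}
\mathcal L={}&\tfrac12(\partial\phi)^2-V_0(\phi)+\sum_{k=0}^{N-1}\Big[-\tfrac14F_k^2+i\bar\psi_k\gamma^\mu D_\mu\psi_k\nonumber\\
&\qquad-\big(M_k\bar\psi_{kL}\psi_{kR}+{\rm h.c.}\big)\Big]~,
\end{align}
where
\be
M_k=\mu\left(1-\epsilon\,e^{i(\theta+2\pi k/N)}\right),\qquad\theta\equiv\frac{\phi}{f}~,
\ee
and $0<\epsilon<1$. This is an effective theory with a cutoff $\Lambda\lesssim4\pi f$. The gauge fields serve only to keep each copy in internal equilibrium, and separate charge conjugations forbid them from mixing. Our main example is the quadratic potential, which was also studied in \cite{HP},
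\be\label{V0}
V_0=\tfrac12m^2\phi^2~.
\ee

Each small parameter is protected by a symmetry. For $m\to0$ there is an exact $Z_N$, which shifts $\theta$ by $2\pi/N$ and permutes the copies. For $\mu\to0$ there are chiral symmetries, and for $\epsilon\to0$ the axion and the copies decouple from one another.

\subsubsection{The zero temperature potential}

We first determine the form of the effective potential to all orders. Write $\phi=\bar\phi+\varphi$ with $\bar\phi$ constant. In one-particle irreducible vacuum diagrams, $\bar\phi$ enters only through $V_0''(\bar\phi),V_0'''(\bar\phi),\dots$ and through $z=\epsilon\mu e^{i\bar\phi/f}$, since
\be
M_k=\mu-z\,e^{2\pi ik/N}e^{i\varphi/f}~.
\ee
Regard $\mu$ and $z$ as complex parameters. The sum of diagrams at each order is unchanged by
\be\label{spur}
z\to e^{2\pi i/N}z~,\qquad(\mu,z)\to e^{i\beta}(\mu,z)~.
\ee
The first transformation relabels the copies. It does not shift $\bar\phi$, so it holds for any $V_0$. The second is undone by a chiral rotation, whose anomaly is a total derivative with no effect in perturbation theory. Phases can thus appear only through $(\mu^*z)^N$ and its conjugate, and
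\be\label{allorders}
\Vv(\phi)=V_0(\phi)+\sum_{n\in\mathbb Z}W_n\,e^{inN\phi/f}~,
\ee
where $W_n$ depends on $\phi$ only through $V_0''$ and higher derivatives.

For Eq.~\eqref{V0} every $W_n$ is a constant. Loops therefore add nothing to the mass term and generate no tadpole or quartic. All that they produce is a constant and a ripple of period $2\pi f/N$.

This ripple is insensitive to the cutoff. Contributions from momenta of order $\Lambda$ can be Taylor expanded in $\mu$, $z$ and their conjugates. By Eq.~\eqref{spur}, each monomial in the $n$th harmonic contains $(\mu^*z)^{N|n|}$ or its conjugate. Dimensional analysis then gives
\be\label{UV}
|W_n^{\rm UV}|\lesssim\mu^4\epsilon^{N|n|}\left(\frac{\mu}{\Lambda}\right)^{2N|n|-4}\qquad(n\neq0)~,
\ee
up to numerical factors. The leading harmonic diverges quadratically for $N=1$ and logarithmically for $N=2$. For $N\geq3$ the last factor is below $10^{-32}$ in all our examples, taking $\Lambda=4\pi f$.

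The argument survives the addition of any fields, however heavy, that treat the copies alike and respect the chiral and shift symmetries. With gravitons, $V_0$ and $V_0'$ also appear in vertices. The resulting corrections are proportional to $V_0$ or its derivatives and are suppressed by powers of $\Mp$. There is no additive mass from graviton exchange of the kind that arises in \cite{HP}.

The ripple is thus dominated by momenta of order $\mu$. Up to relative corrections of order $\alpha$ and $\mu^2/f^2$ at fixed $N$, it is given by the one loop potential \cite{CW}
\be
V_1=-\frac1{16\pi^2}\sum_k|M_k|^4\left(\log\frac{|M_k|^2}{Q^2}-\frac32\right).
\ee
The sum over $k$ multiplies the harmonic $e^{ij\theta}$ by $N$ if $N$ divides $j$, and removes it otherwise. Since $|M_k|^4$ contains only $|j|\leq2$, the scale $Q$ affects only the constant term. For the remainder we multiply
\begin{align}
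|1-\epsilon e^{i\theta}|^4={}&1+4\epsilon^2+\epsilon^4-4\epsilon(1+\epsilon^2)\cos\theta\nonumber\\&+2\epsilon^2\cos2\theta
\end{align}
by $\log|1-\epsilon e^{i\theta}|^2=-\sum_{l\neq0}\epsilon^{|l|}e^{il\theta}/|l|$. For $j\geq3$ the coefficient of $e^{\pm ij\theta}$ in the product is $-2c_j\epsilon^j$, with
\begin{align}
c_j&=\frac1{j(j-1)(j-2)}-\frac{2\epsilon^2}{j(j^2-1)}+\frac{\epsilon^4}{j(j+1)(j+2)}\nonumber\\
&=\frac12\int_0^1dt\,t^{j-3}(1-t)^2(1-\epsilon^2t)^2~.
\end{align}
Dropping the constant,
\be\label{V1}
V_1=\frac{N\mu^4}{4\pi^2}\sum_{j=N,2N,\dots}c_j\,\epsilon^j\cos j\theta~.
\ee
The integral shows that $0<c_j\leq1/[j(j-1)(j-2)]$. This upper bound, multiplied by $1$, $j$ or $j^2$, decreases with $j$. Summing a geometric series therefore gives
\be\label{bounds}
|V_1|\leq\frac{B}{N^2}~,\qquad|V_1'|\leq\frac{B}{Nf}~,\qquad|V_1''|\leq\frac{B}{f^2}~,
\ee
where
\be
B=\frac{\kappa_N\,\mu^4\epsilon^N}{4\pi^2(1-\epsilon^N)}~,\qquad\kappa_N=\frac{N^2}{(N-1)(N-2)}~.
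\ee

It follows that $\Vv=V_0+V_1$ is strictly convex if
\be\label{eta}
\eta\equiv\frac{B}{m^2f^2}<1~.
\ee
Its only stationary point is then $\phi=0$, where we set the vacuum energy to zero. Convexity implies $\Vv\leq\phi\Vv'$, so
\be
\Mp\frac{|\Vv'|}{\Vv}\geq\frac{\Mp}{|\phi|}~.
\ee
The loop corrected potential has no dS extremum, and it obeys Eq.~\eqref{swamp} at all sub-Planckian field values.

\subsubsection{The thermal potential}

Now let the copy $k=0$ have temperature $T$ and the others be empty. Its free energy is \cite{DJ}
\be
V_T=-\frac{2T^4}{\pi^2}\int_0^\infty dq\,q^2\log\left(1+e^{-E}\right),
\ee
with $E=\sqrt{q^2+x^2}$ and $x=|M_0|/T$. Using $|M_0|^2=\mu^2(1+\epsilon^2-2\epsilon\cos\theta)$, we find
\be\label{force}
V_T'=\frac{\epsilon\mu^2T^2}{6f}\,h(x)\sin\theta~,
\ee
where
\be
h(x)=\frac{12}{\pi^2}\int_0^\infty\frac{dq\,q^2}{E\,(e^E+1)}~.
\ee
This function decreases from $h(0)=1$, and at small argument $h\simeq1+\frac{3x^2}{2\pi^2}(\log x^2-2.14)$. The thermal force is of order $\epsilon$, whereas the vacuum ripple is of order $\epsilon^N$.

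Define
\be\label{A}
A(T)=\frac{\epsilon\mu^2T^2}{6}\,h\!\left(\frac{\mu\sqrt{1+\epsilon^2}}{T}\right),\qquad r=\frac{f|\Vv'|}{A}~.
\ee
At $\theta=2\pi n\pm\pi/2$, Eq.~\eqref{force} gives exactly $V_T'=\pm A/f$. Suppose that
\be\label{pin}
r<1
\ee
at both points. The total slope is then negative at the left point and positive at the right one, so there is a minimum between them. Thus every period in which Eq.~\eqref{pin} holds contains a trap. The condition involves the slope of $\Vv$ but not its height, so a small $f$ lets a cold bath support a large vacuum energy.

For $\epsilon\ll1$ or $\mu\ll T$, the factor $h$ is nearly constant over a period and $V_T\simeq{\rm const}-A\cos\theta$. We use this form below, since it is accurate to $1\%$ in our examples. Taking $\Vv'>0$ and measuring $\theta$ from the centre of the well, the minimum and the physical mass are
\be\label{min}
\theta_*=-\arcsin r~,\qquad\mph^2=\frac{A}{f^2}\sqrt{1-r^2}~.
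\ee
The bath gravitates as radiation, and the scalar supplies $\rde=\Vv(\phi_*)$. For $T\gg\mu$ we have $r\propto a^2$, where $a$ is the scale factor, and so
\be\label{w}
1+w=-\frac13\frac{d\log\rde}{d\log a}=\frac{2f\Vv'}{3\rde}\frac{r}{\sqrt{1-r^2}}~.
\ee

\section{Parameter space and cosmological history}\label{sec:param}

Let $T_0$, $A_0$, $r_0$ and $\phi_0$ denote present values, with $a=1$ today. Combining $\rde=\frac12m^2\phi_0^2$ with Eq.~\eqref{A} gives
\be\label{phi0}
\frac{\phi_0}{f}=\frac{2\rde}{r_0A_0}~,\qquad m=\frac{r_0A_0}{f\sqrt{2\rde}}~.
\ee
Here we have neglected $V_1'$, which by Eq.~\eqref{bounds} is at most a fraction $\eta f/N\phi_0$ of the slope. The convexity parameter becomes
\be\label{eta2}
\eta=\frac{18\kappa_N}{\pi^2h^2r_0^2}\,\frac{\rde}{T_0^4}\,\frac{\epsilon^{N-2}}{1-\epsilon^N}~.
\ee
This should be compared with Eq.~\eqref{tuning}. The same large ratio $\rde/T_0^4$ appears, but it is now multiplied by $\epsilon^{N-2}$, which can naturally be small. The conditions $r_0<1$ and $\eta<1$ are inequalities, and neither calls for a cancellation.

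Table~\ref{tab} gives three examples with
\be\label{inputs}
T_0=5\times10^{-5}\eV~,\quad\mu=10^{-5}\eV~,\quad r_0=0.2~,
\ee
and $\alpha=10^{-3}$. For these values $h=0.97$, $\phi_0/f\simeq7\times10^9/\epsilon$ and $\eta\simeq2.2\times10^8\kappa_N\epsilon^{N-2}$. Model I has few copies, model II has the steepest potential, and model III has a cutoff of about $10^7\GeV$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
 & I & II & III\\ \hline
$N$ & 4 & 12 & 12\\
$\epsilon$ & $10^{-5}$ & $0.1$ & $0.1$\\
$f$ [GeV] & $10$ & $10^2$ & $10^6$\\ \hline
$A_0$ [eV$^4$] & $4.0\times10^{-25}$ & $4.0\times10^{-21}$ & $4.0\times10^{-21}$\\
$\phi_0/\Mp$ & $2.9\times10^{-3}$ & $2.9\times10^{-6}$ & $2.9\times10^{-2}$\\
$\Mp\Vv'/\Vv$ & $700$ & $7\times10^5$ & $70$\\
$m$ [eV] & $1.1\times10^{-30}$ & $1.1\times10^{-27}$ & $1.1\times10^{-31}$\\
$\mph$ [eV] & $6\times10^{-23}$ & $6\times10^{-22}$ & $6\times10^{-26}$\\
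$\eta$ & $0.06$ & $0.03$ & $0.03$\\
$1+w$ & $4\times10^{-16}$ & $4\times10^{-12}$ & $4\times10^{-12}$\\
$S_3/T_0$ & $>10^{48}$ & $>10^{49}$ & $>10^{61}$\\
$T_{\rm osc}$ [GeV] & $0.2$ & $2$ & $2\times10^{-4}$
\end{tabular}
\end{ruledtabular}
\caption{Models that give the observed dark energy density, with the inputs of Eq.~\eqref{inputs}. The derived entries follow from Eqs.~\eqref{A}--\eqref{eta2}, \eqref{S3} and \eqref{Tosc}.\label{tab}}
\end{table}

Convexity can be dropped if the true vacuum is anti-de Sitter. By Eq.~\eqref{bounds}, all stationary points of $\Vv$ lie at $|\phi|\leq\eta f/N$. Changing $N$ to 3 in model II or III gives $\eta\simeq10^8$, and these points then have $|\phi|<5\times10^{-4}\phi_0$. Their energies exceed $\Vv(0)$ by less than $3\times10^{-7}\rde$. Three copies therefore give a model with no dS extremum whenever $\Vv(0)<-3\times10^{-7}\rde$.

We now check the remaining constraints.

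\subsubsection{Hidden radiation and $\Delta N_{\rm eff}$}

Only one copy is populated, so the bath has $g_{\rm h}=2+\frac78\times4=5.5$ for any $N$. With a photon temperature $T_\gamma=2.35\times10^{-4}\eV$,
\be
\Delta N_{\rm eff}=\frac47\left(\frac{11}4\right)^{4/3}g_{\rm h}\left(\frac{T_0}{T_\gamma}\right)^4=0.025~,
\ee
well within the limits of \cite{Planck,ACT}.

The hot copy equilibrates at a rate of order $\alpha^2T$, which exceeds the Hubble rate $H$ at all $T<f$ in our examples. It loses energy to the axion, and through it to the other copies, by the coupling $y=\epsilon\mu/f\leq10^{-17}$. For $T<f$ this rate is at most of order $y^2T$. Since $T/H$ is largest at about the present time, the fraction of energy lost is at most of order $y^2T_0/H_0<10^{-5}$. The difference between the copies therefore persists.

\subsubsection{Lifetime of the pinned state}

The field can escape to a lower well by nucleating a bubble. The bubble radius $1/\mph$ is far larger than $1/T$, so thermal activation dominates over quantum tunnelling and the rate is controlled by the three-dimensional action $S_3$ \cite{Linde}. This action can be bounded analytically (see \cite{ST} for related bounds).

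Let $U(\chi)$ be the total potential at $\phi_*+\chi$ minus its value at $\phi_*$, and let $g=\sup|U'''|\simeq A/f^3$. Taylor's theorem gives, for all $\chi$,
\be
U\geq\tfrac12\mph^2\chi^2-\tfrac16g|\chi|^3\geq-\frac{g^4\chi^6}{1536\,\mph^6}~,
\ee
where the second inequality is saturated at $|\chi|=4\mph^2/g$. Set $G=\int d^3x\,|\nabla\chi|^2$. A critical bubble is stationary under rescalings of its size, so $\int d^3x\,U=-G/6$ and $S_3=G/3$. The sharp Sobolev inequality \cite{Talenti} states that $\int d^3x\,\chi^6\leq16G^3/27\pi^4$. Together these give
\be
\frac G6\leq\frac{g^4}{1536\,\mph^6}\,\frac{16\,G^3}{27\pi^4}~,
\ee
and therefore
\be\label{S3}
\frac{S_3}{T}\geq\frac{4\sqrt3\,\pi^2\mph^3}{g^2T}\simeq68\,(1-r^2)^{3/4}\frac{f^3}{T\sqrt A}~.
\ee
Survival until today needs $S_3/T_0\gtrsim270$ \cite{HP}, which the models in Table~\ref{tab} exceed by more than 45 orders of magnitude. Decay was also negligible in the past, because the bound is at least of order $f/\mu$ for all $T<f$.

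\subsubsection{Initial conditions}

We assume that inflation leaves $\phi$ at rest at some value, with fluctuations $H_{\rm I}/2\pi\ll f$, and that the bath is created with $T<f$ while the field is still frozen. The field obeys
\be\label{eom}
\ddot\theta+3H\dot\theta+\omega^2(\sin\theta+r)=0~,\qquad\omega^2=\frac{A}{f^2}~.
\ee
We omit dissipation into the plasma, which would only add damping. Defining $\mathcal E=\dot\theta^2/2\omega^2+1-\cos\theta$, we have
\be
\frac{d}{dt}(\mathcal E+r\theta)=-\left(3H+\frac{\dot\omega}{\omega}\right)\frac{\dot\theta^2}{\omega^2}+\dot r\,\theta~.
\ee
The first term is not positive because $\dot\omega/\omega\simeq-H$, and $\dot r\geq0$ because the bath cools. As long as $|\theta|\leq\pi$, integration from $t_1$ to $t_2$ gives
\be\label{energy}
\mathcal E(t_2)\leq\mathcal E(t_1)+2\pi r(t_2)~.
\ee
The field can reach $|\theta|=\pi$ only if $\mathcal E\geq2$.

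We apply Eq.~\eqref{energy} twice. Until $a=10^{-3}$ we have $r\lesssim2\times10^{-7}$, so a field starting at $\theta_{\rm i}$ stays in its well if $1+\cos\theta_{\rm i}>1.3\times10^{-6}$. This covers more than $99.9\%$ of initial phases. During this era Eq.~\eqref{eom} describes a damped pendulum, which begins to oscillate when $\omega\simeq H\simeq H_0\sqrt{\Omega_{\rm r}}/a^2$. Here $H_0\sqrt{\Omega_{\rm r}}=1.4\times10^{-35}\eV$, and we ignore order one changes in the number of visible species. The hidden temperature at that time is
\be\label{Tosc}
T_{\rm osc}\simeq\frac{T_0\sqrt{A_0}}{fH_0\sqrt{\Omega_{\rm r}}}~,
\ee
corresponding to $a_{\rm osc}<10^{-9}$ in our examples. Once the oscillations are small, the adiabatic invariant $a^3\omega\langle(\theta-\theta_*)^2\rangle$ makes their amplitude fall as $1/a$. Thus $\mathcal E$ is negligible by $a=10^{-3}$.

From then until today Eq.~\eqref{energy} gives $\mathcal E\lesssim2\pi r_0$, which is below 2 for $r_0<1/\pi$. The field therefore remains in the well in which it started, and it tracks $\theta_*$ because $\omega\gg H$. Its oscillations carry only a fraction $\sim\epsilon\mu^2/T_{\rm osc}^2$ of the energy of the bath. Any initial value with a small enough slope is pinned in this way. As in thawing quintessence, this value sets $\rde$.

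This history lies within the effective theory if $T_{\rm osc}\lesssim f$, which together with Eq.~\eqref{phi0} requires
\be\label{mmax}
m\lesssim\frac{r_0A_0^{3/4}}{\sqrt{2\rde}}\left(\frac{H_0\sqrt{\Omega_{\rm r}}}{T_0}\right)^{1/2}.
\ee
The largest amplitude allowed by Eq.~\eqref{A} is $A_0\sim0.1\,T_0^4$, so $m\lesssim10^{-24}\eV$. At the other end, $\phi_0<\Mp$ requires $m\gtrsim2H_0$ and $f\lesssim3\times10^{10}\GeV$.

\subsubsection{Other potentials}

Neither Eq.~\eqref{allorders} nor Eq.~\eqref{pin} relied on $V_0$ being quadratic. If $V_0$ varies on a scale $F\gg f$, its leading correction is $W_0\sim\Lambda^2V_0''/32\pi^2$, of relative size at most $f^2/F^2$. The field samples a single well, across which $V_0$ is effectively linear, so the capture argument is also unchanged. The mechanism therefore applies at generic points of the hilltop and exponential potentials of \cite{HP,GHP}, and of a cosine. For example, for $V_0\propto e^{-\phi/F}$ the trap exists if $F/f>\rde/A_0$.

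The absence of dS minima has to be checked in each case, since the vacuum ripple can create stationary points wherever $|V_0'|\leq B/Nf$. On the far tail of an exponential it does so, and a small negative vacuum energy is needed to make these anti-de Sitter.

\section{Signals and model building}\label{sec:signals}

\subsubsection{Portal couplings}

The operators $\phi|H|^2$, $\phi^2|H|^2$ and $\phi\,G_{\mu\nu}G^{\mu\nu}$, where $H$ is now the Higgs field, lead to fifth forces or additional tuning in \cite{HP}. In our models they are forbidden by the shift symmetry. By the argument leading to Eq.~\eqref{UV}, a non-derivative coupling to a visible operator must carry a factor of $V_0$ or its derivatives, or else of $(\epsilon\mu^2)^N$. No observable fifth force is expected. Derivative couplings are allowed but are not needed.

\subsubsection{Cosmological signals}

While the field is pinned, the expansion history is that of $\Lambda$CDM with a small amount of self-interacting dark radiation. The scenario would therefore be excluded if the preference for evolving dark energy in \cite{DESI} were confirmed.

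A scalar that follows a minimum set by a medium can cause hydrodynamic instabilities \cite{AZK}, but that does not happen here. On scales longer than $1/\mph$, the scalar and the bath form one fluid with pressure $P(T)=-V(\phi_*(T),T)$, where $V=\Vv+V_T$. Using $\partial_\phi V=0$,
\be
\frac{dP}{dT}=-\partial_TV~,\qquad\frac{d^2P}{dT^2}=-\partial_T^2V+\frac{(\partial_T\partial_\phi V)^2}{\mph^2}~.
\ee
Both are positive, and hence so is the squared sound speed $c_s^2=(dP/dT)/(T\,d^2P/dT^2)$. The last term is a relative correction of order $r^2A/T^4$, so $c_s^2\simeq1/3$.

The well disappears when $r=1$, about $\frac12\log(1/r_0)$ e-folds from now, or sooner if $T$ drops below $\mu$. The field then rolls towards its vacuum and the acceleration ends.

\subsubsection{Heating one copy}

The $Z_N$ symmetry should be broken by the state and not by unequal couplings of the copies, which would reintroduce a divergent ripple. One way to arrange this, suggested in \cite{BCDH}, is to have $N$ identical inflatons, each coupled to its own copy, with the last to roll dominating reheating. Couplings to $F_k^2$ preserve both transformations in Eq.~\eqref{spur}.

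The other copies need not be empty. For temperatures $T_k\gg\mu$, summing Eq.~\eqref{force} over the copies shifts the phase of the ripple and replaces $T^2$ by
\be
\Big|\sum_kT_k^2\,e^{2\pi ik/N}\Big|~,
\ee
so a generic order one asymmetry is enough.

Interactions between the copies are generated only in proportion to $\epsilon\mu/f$ or by gravity, so it is natural to omit them. If a UV completion does supply four-fermion operators at the scale $\Lambda$, the copies stay out of equilibrium for $T^3\lesssim\Lambda^4/\Mp$. Model III satisfies this for temperatures up to about a TeV, while models I and II need such operators to be suppressed.

\subsubsection{UV completions}

The main demand on a UV completion is the large ratio $\phi_0/f$. Some hierarchy between the trap and the full potential is unavoidable, by Eq.~\eqref{depth}. Here it takes a form for which radiatively stable constructions are known. Mixing an axion with a four-form field strength produces Eq.~\eqref{V0} over many periods \cite{KS}, provided the membranes that change the flux are heavy. Alternatively, a clockwork chain \cite{clock} gives a cosine potential with $F/f=3^n$, and $n\simeq23$ reaches the ratio in models II and III.

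As for any light axion, non-perturbative gravitational breaking of the continuous symmetries must be small. A term $\Mp^4e^{-S}\cos N\theta$ preserves convexity if $N^2\Mp^4e^{-S}\ll m^2f^2$, which holds in our examples for $S\gtrsim350$. A quintessence axion needs a similar action, $S\gtrsim280$, but it also needs $f\sim\Mp$, in tension with the weak gravity bound $S\lesssim\Mp/f$ \cite{WGC}. In Table~\ref{tab} we have $\Mp/f>10^{12}$, so this tension is absent.

\section{Discussion}\label{sec:disc}

We have shown that Thermal Dark Energy can be technically natural without supersymmetry, and that the trapped field can be an axion. The construction separates two roles. A slowly varying potential stores the dark energy, and a periodic coupling to the bath provides the trap. The coupling affects the free energy at order $\epsilon$ but the vacuum energy only at order $\epsilon^N$. The tuning in Eq.~\eqref{tuning}, and the larger tuning of the scalar mass, are then replaced by the inequalities \eqref{eta} and \eqref{pin}.

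The form of the vacuum potential in Eq.~\eqref{allorders} and its insensitivity to the cutoff hold to all orders in perturbation theory. The ripple amplitudes are one loop results in a weakly coupled theory, and the bounds on escape follow from them. The interaction rates and the temperature $T_{\rm osc}$ are order of magnitude estimates.

Several problems remain. We have taken the unequal heating of the copies as an initial condition, and we have not explained the energy of the true vacuum or the value of $\rde$. Like \cite{HP}, we apply Eq.~\eqref{swamp} only to the zero temperature potential. Our masses are also far below the largest allowed there, so it is still open whether a scalar near the $\mu$eV scale can be trapped naturally without supersymmetry. Finally, the models are effective field theories, and it remains to be seen whether string theory can provide the exchange symmetry together with so long a field range.

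\end{document}
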